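\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fv}{\mathfrak{v}}

\begin{document}

\title[Semisimple Orbits and Arbitrary Polarizations]{Characters, Semisimple Coadjoint Orbits, and Arbitrary Polarizations}
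\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22E46}
\keywords{Semisimple Orbit, The Orbit Method, Kirillov's Character Formula, Polarization, Cohomological Induction, Descent}

\begin{abstract}
Harris and Oshima expressed the character of the unitary representation attached to a semisimple coadjoint orbit $\cO$ of a real reductive group as the Fourier transform of an explicit contour lying over $\cO$. They assumed that $\cO$ is in the good range and that the polarization defining the contour is admissible and maximally real, and they conjectured that the last condition is unnecessary. We prove the formula with none of the three conditions. In fact, the character is obtained from the Fourier transform of $\cO$ itself by a rule that involves no polarization. We also show that the fixed points of an elliptic element on the same contour give the character near that element, which determines the character on the whole group. Finally, an example for $U(3,1)$ shows that the contour need not degenerate when the representation vanishes.
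\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $G$ is a connected complex reductive algebraic group with an anti-holomorphic involution $\sigma$, and $G_\R$ is an open subgroup of $G^\sigma$. We fix a square root $i$ of $-1$ and a compact form $U=G^{\sigma_c}$ with $\sigma\sigma_c=\sigma_c\sigma$. Then $\vartheta=\sigma\sigma_c$ is a Cartan involution, with maximal compact subgroup $K_\R=G_\R\cap U$. The stabilizer of $\xi\in\fg^*$ is written $G(\xi)$.

A \emph{semisimple orbital parameter} $(\cO,\Gamma)$ consists of a closed coadjoint orbit $\cO\subset i\fg_\R^*$ and an equivariant family of genuine unitary characters $\Gamma_\xi$ of the Duflo double covers of the groups $G_\R(\xi)$, $\xi\in\cO$, with $d\Gamma_\xi=\xi$. Cohomological and parabolic induction attach to it a unitary representation $\pi(\cO,\Gamma)$ of finite length (Section~\ref{subsec:reps}). Let $\Theta(\cO,\Gamma)$ be its character, and put
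\[
\theta(\cO,\Gamma)=j_\fg^{1/2}\exp^*\Theta(\cO,\Gamma),\qquad j_\fg(Z)=\det\frac{1-e^{-\op{ad}Z}}{\op{ad}Z}.
\]
If $\cO$ has maximal dimension, Rossmann \cite{Ro78} proved that $\theta(\cO,\Gamma)$ is the Fourier transform $\cF[\cO]$ of the Liouville measure of $\cO$. This usually fails for smaller orbits. Rossmann \cite{Ro84}, \cite{Ro90} and Schmid--Vilonen \cite{SV98} showed that one may use contours in complex coadjoint orbits instead, and Harris and Oshima \cite{HO20} found an explicit contour lying over $\cO$. We recall it in a parametrized form.

A \emph{polarization} $\fq$ of $\cO$ is a $G_\R$-equivariant family of parabolic subalgebras $\fq_\xi=\fg(\xi)\oplus\fn_\xi$ with Levi factors $\fg(\xi)$. Let $X$ be the flag variety of $\fg$ and put $m=\dim_\C X$. For $x\in X$, let $\fb_x$ be the Borel subalgebra and $\fn_x$ its nilradical. The roots of $\fn_x$ are the positive roots of the universal Cartan subalgebra $\fc$. Each $\mu\in\fc^*$ gives a functional $\mu_x$ on the $\sigma_c$-stable Cartan subalgebra of $\fb_x$, which we extend to $\fg$ by zero on the root spaces. It also gives a $U$-invariant two-form $\tau_\mu$ on $X$, defined by $\tau_\mu(Z_1x,Z_2x)=\mu_x([Z_1,Z_2])$ for $Z_1,Z_2\in\op{Lie}U$. Put
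\begin{equation}\label{eq:contour}
\tC=\{(\xi,x)\in\cO\times X\mid \fb_x\subset\fq_\xi\},\qquad
\cC(\cO,\fq)=\{\xi+\varrho_x\mid(\xi,x)\in\tC\},
\end{equation}
where $\varrho\in\fc^*$ is half the sum of the roots of $\fn_x/\fn_\xi$. The manifold $\tC$ has dimension $2m$ and fibers over $\cO$, the fibers being the flag varieties of the $\fg(\xi)$. We orient the base by $\omega/i$, where $\omega$ is the Kirillov--Kostant form of $\cO$, and the fibers by $\tau_\varrho/i$. For a smooth compactly supported density $\phi$ on $\fg_\R$, let $\hat\phi(\zeta)=\int e^{\zeta(Z)}\phi(Z)$ and define
\begin{equation}\label{eq:fourier}
\langle\cF[\cC(\cO,\fq)],\phi\rangle=\int_{\tC}\hat\phi(\xi+\varrho_x)\,\frac{(\omega+\tau_\varrho)^m}{(2\pi i)^m\,m!}.
\end{equation}
By Lemma~\ref{lem:forms}, this is the integral over the regular elements of $\cC(\cO,\fq)$ against the Kirillov--Kostant form of their complex orbit. In particular it is the Fourier transform of \cite{HO20} when the infinitesimal character is regular.

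Consider the roots $\alpha$ with $\langle\xi,\alpha^\vee\rangle\in\R_{>0}$. The polarization is \emph{admissible} if they all occur in $\fn_\xi$. It is \emph{maximally real} if, among admissible polarizations, it maximizes $\dim(\fq_\xi\cap\sigma\fq_\xi)$. The orbit is in the \emph{good range} if these roots also satisfy $\langle\xi+\rho_{\fg(\xi)},\alpha^\vee\rangle>0$, where $\rho_{\fg(\xi)}$ is a half sum of positive roots of $\fg(\xi)$.

\begin{theorem}[Harris--Oshima \cite{HO20}]\label{thm:HO}
If $\cO$ is in the good range and $\fq$ is admissible and maximally real, then $\cF[\cC(\cO,\fq)]=\theta(\cO,\Gamma)$.
\end{theorem}

Conjecture 6.1 of \cite{HO20} asserts that $\fq$ need not be maximally real. Our main theorem proves this and removes the other two hypotheses as well.

\begin{theorem}\label{thm:main}
For every semisimple orbital parameter $(\cO,\Gamma)$ and every polarization $\fq$ of $\cO$,
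\[
\cF[\cC(\cO,\fq)]=\theta(\cO,\Gamma).
\]
\end{theorem}

Thus the formula holds when the infinitesimal character is singular, and when $\pi(\cO,\Gamma)$ is reducible or zero. The independence of $\fq$ goes beyond what is true for cohomological induction, which gives the wrong virtual representation for an inadmissible polarization already when $G_\R=SL(2,\R)$. It is explained by the next result. A \emph{chamber} of a Cartan subalgebra $\fh_\R$ will always mean a component of the complement of the kernels of the \emph{real} roots. Write $\cO_\C=G\cdot\cO$.

\begin{theorem}\label{thm:orbit}
Let $E$ be a chamber of a Cartan subalgebra $\fh_\R\subset\fg_\R$. There are unique rational functions $R_\xi$ on $\fh$ such that $\cF[\cO]=\sum_{\xi\in\cO_\C\cap\fh^*}R_\xi e^\xi$ at the regular elements of $E$. At these elements,
\[
\theta(\cO,\Gamma)=\sum_{\xi\in\cO_\C\cap\fh^*}j_{\fg(\xi)}^{1/2}\,R_\xi\, e^\xi .
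\]
\end{theorem}

So Kirillov's formula holds for every semisimple orbit once each exponential is multiplied by the Jacobian factor of its own stabilizer.

These formulas do not involve $\Gamma$, so they cannot determine $\pi(\cO,\Gamma)$ in general. To obtain the character on all of $G_\R$, fix $s\in K_\R$. If $s$ acts on a vector space $\fv$, write $\fv^s$ for the fixed vectors and $\fv_s=(1-s)\fv$. Let $\epsilon_s$ be the least $t>0$ such that $e^{it}$ is an eigenvalue of $\op{Ad}s$. Let $V_s$ be the set of $Z\in\fg^s_\R$ such that every eigenvalue $z$ of $\op{ad}Z$ on $\fg$ has $|\op{Im}z|<\epsilon_s$. By the Jordan decomposition, every element of $G_\R$ is conjugate to some $se^Z$ with $s\in K_\R$ and $Z\in V_s$. Define an analytic function $J_s^\fg$ on $\fg_\R^s$, positive on $V_s$, by
\[
J_s^\fg(Z)^2=j_{\fg^s}(Z)\,\frac{\det(1-se^Z|\fg_s)}{\det(1-s|\fg_s)},\qquad J_s^\fg(0)=1.
\]

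The construction of $\pi(\cO,\Gamma)$ provides a polarization $\fq^0_\xi=\fg(\xi)\oplus\fn^0_\xi$ and unitary characters $\chi_\xi$ of $G_\R(\xi)$, which encode $\Gamma$ (Section~\ref{subsec:reps}). For $\xi\in\cO^s$, let $\op{ind}_s(\xi)$ be the number of negative squares of the Hermitian form $\xi([Y,\sigma Y])$ on $(\fn_\xi^0)_s$. For $(\xi,x)$ in the fixed point set $\tC^s$, put
\begin{equation}\label{eq:weights}
\kappa_s(\xi)=\frac{(-1)^{\op{ind}_s(\xi)}\chi_\xi(s)}{\det(1-s|(\fn^0_\xi)_s)},\qquad
d_s(x)=\det\bigl(1-s^{-1}|(\fn_x/\fn_\xi)_s\bigr).
\end{equation}
Both are locally constant, and $d_s$ depends only on $x$, since $\fq_\xi$ is the only parabolic of its type containing $\fb_x$. We orient $\tC^s$ in the same way as $\tC$. Let $m_s$ be the dimension of the flag variety of $\fg^s$, and define a distribution on $\fg_\R^s$ by
\[
\langle\cF[\cC^s],\phi\rangle=\int_{\tC^s}\frac{\kappa_s(\xi)}{d_s(x)}\,\hat\phi(\xi+\varrho_x)\,\frac{(\omega+\tau_\varrho)^{m_s}}{(2\pi i)^{m_s}\,m_s!}.
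\]

\begin{theorem}\label{thm:global}
For every semisimple orbital parameter $(\cO,\Gamma)$, every polarization $\fq$, and every $s\in K_\R$,
\[
J_s^\fg(Z)\,\Theta(\cO,\Gamma)(se^Z)=\cF[\cC^s](Z)\qquad\text{on }V_s.
\]
\end{theorem}

For orbits of maximal dimension, formulas of this kind are due to Duflo--Heckman--Vergne \cite{DHV84} and Bouaziz \cite{Bo87}. Ducloux \cite{Du02} extended them to all tempered representations. For smaller orbits, Duflo and Vergne \cite{DV90}, \cite{Ve94} proposed character formulas in terms of equivariant cohomology, and Theorem~\ref{thm:global} is in their spirit. The formulas of \cite{SV98} (see also \cite{Li03}) apply to all irreducible representations, but they require knowledge of a sheaf and of its characteristic cycle or local cohomology. Bo\v{z}i\v{c}evi\'c \cite{Boz02} used them to express the Liouville measures of elliptic orbits as limits.

Our proof does not use Theorem~\ref{thm:HO}. In Section~\ref{sec:contours} we shrink the fibers of the contour to points, and find that its Fourier transform is determined by $\cF[\cO]$. This rests on Rossmann's coherent families and on a homotopy lemma of Schmid and Vilonen. Section~\ref{sec:reduction} reduces the problem to elliptic orbits, as in \cite{HO20}. In Section~\ref{sec:proof} we adapt Harish-Chandra's uniqueness argument for the discrete series \cite{HC65c}. The characters in question are not tempered, but unitarity along a ray of parameters gives a substitute for temperedness. Section~\ref{sec:remarks} answers a question of \cite{HO20} about limits of contours.

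\section{Representations and Invariant Eigendistributions}\label{sec:prelim}

This section fixes the construction of $\pi(\cO,\Gamma)$ and collects the analytic facts that we need. Real Cartan subalgebras $\fh_\R=\ft_\R\oplus\fa_\R$ are taken to be $\vartheta$-stable, which is harmless up to conjugacy. We write $X^\fh$ for the set of $x$ with $\fh\subset\fb_x$. For such $x$ we have $\mu_x\in\fh^*$. The notation $\det(Z|\fv)$ means the determinant of $\op{ad}Z$ on $\fv$.

\subsection{The Representation Attached to an Orbital Parameter}\label{subsec:reps}

Choose $\lambda\in\cO$ in the dual of a $\vartheta$-stable Cartan subalgebra. Write $\lambda=\lambda_c+\lambda_n$, where $\vartheta\lambda_c=\lambda_c$ and $\vartheta\lambda_n=-\lambda_n$. The orbit is \emph{elliptic} if $\lambda_n=0$. Put $L=G(\lambda)$ and $M=G(\lambda_n)$, and let $L_\R$, $M_\R$ be their intersections with $G_\R$. Let $\fn_\fm$ be the sum of the root spaces of $\fm$ with $\langle\lambda_c,\alpha^\vee\rangle>0$, and let $P=MN_P$ be a $\sigma$-stable parabolic subgroup. Then $\fn^0_\lambda=\fn_\fm\oplus\fn_P$ defines a maximally real admissible polarization $\fq^0$.

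In \cite[Section 2]{HO20}, $\Gamma_\lambda$ is converted into a unitary character $\chi$ of $L_\R$ with differential $\lambda+\rho(\fn_\fm)$. In the notation used there, $\chi$ is the product of $\Gamma^{M_\R}_{\lambda_c}\otimes e^{\rho(\fn_\fm)}$ and $e^{\lambda_n}$, and our $M_\R$ is the group $M_\R A_\R$. We use nothing else about $\Gamma$. Conjugation of $\chi$ gives the characters $\chi_\xi$, $\xi\in\cO$.

Let $\mathcal I^j$ be the $j$th derived Zuckerman functor applied to $\op{Hom}_{\fl+\fn_\fm}(\mathcal U(\fm),\cdot)$, and put $n_c=\dim(\fn_\fm\cap\fk)$. The character $\chi$ is in the fair range. Hence $\mathcal I^j(\chi)=0$ for $j\neq n_c$, and $\mathcal I^{n_c}(\chi)$ is the Harish-Chandra module of a unitary representation $\pi_M$ of finite length. It is irreducible in the good range. See \cite[Theorems 5.109 and 8.2, Chapter IX]{KV95}. By definition,
\[
\pi(\cO,\Gamma)=\op{Ind}_{P_\R}^{G_\R}\pi_M .
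\]

\subsection{Harish-Chandra's Theorems}

Let $\Pi$ be the product of a system of positive roots of $\fh$, and $\Pi^\vee$ the product of the corresponding coroots.

\begin{fact}[\cite{HC65a}]\label{fact:HC}
Let $V\subset\fg_\R$ be an invariant open set that contains the semisimple parts of its elements. Let $T$ be a distribution on $V$ that is invariant under $(G_\R)_e$ and annihilated by an ideal of finite codimension in $S(\fg)^G$. Then $T$ is a locally integrable function, analytic on the regular set. For each chamber $E$, the function $\Pi T$ extends analytically to $E\cap V$. The function $\nabla T=\partial(\Pi^\vee)(\Pi T)$ on the regular set, which is independent of the positive system, extends continuously to $V$.
\end{fact}

\begin{fact}[\cite{HC65b}; see also \cite{Bo87}]\label{fact:descent}
Let $\Theta$ be a virtual character with infinitesimal character $\eta$. Then $T(Z)=J^\fg_s(Z)\Theta(se^Z)$ satisfies the hypotheses of Fact~\ref{fact:HC} for $\fg_\R^s$ on $V_s$. With $\Pi$ formed for $\fg^s$, we have $p(\partial)\,\Pi T=p(\eta)\,\Pi T$ at the regular elements of $\fh_\R\cap V_s$, for every $p\in S(\fh)$ invariant under the Weyl group of $\fg$. For $s=1$ one may replace $V_s$ by $\fg_\R$.
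\end{fact}

If $Z\in V_s$ is regular in $\fg^s$, then $se^Z$ is regular in $G$. The following elementary lemma will control exponents.

\begin{lemma}\label{lem:exponents}
Let $D\subset\fh_\R$ be open, let $\xi_1,\dots,\xi_n\in\fh^*$ be distinct, and let $|u_j|=1$. Let $f_j$ be analytic functions on $D$ with nowhere dense zero sets, and put $g_N=\sum_ju_j^Nf_je^{N\xi_j}$. Suppose that for each compact subset of $D$ there are $C$ and $r$ such that $|\int g_N\psi|\le CN^r\|\psi\|_{C^r}$ for all $\psi$ supported in it and all large integers $N$. Then $\op{Re}\xi_j\le0$ on $D$ for every $j$.
\end{lemma}

\begin{proof}
Otherwise choose $Z_0\in D$ at which the distinct forms among the $\op{Re}\xi_j$ take distinct values and the largest value, say $\op{Re}\xi_1(Z_0)$, is positive. Take $\psi$ supported close to $Z_0$ with $\int f_1\psi\ne0$. By hypothesis, $\int g_Ne^{-N\xi_1}\psi\to0$. The terms with $j\neq1$ tend to zero, by exponential decay or by the Riemann--Lebesgue lemma. The first term has constant nonzero modulus, a contradiction.
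\end{proof}

\section{Fourier Transforms of Contours}\label{sec:contours}

In this section $\cO$ is any closed orbit and $\fq$ is any polarization. We extend $\fq$ equivariantly to $\cO_\C$. For $(\xi,x)\in\tC$, the restriction $\xi|_{\fb_x}$ is a character. It defines an element of $\fc^*$ that is independent of $(\xi,x)$, and we denote this element also by $\lambda$. The roots orthogonal to it are generated by simple roots, and we call them the roots of $\fl$. The map $x\mapsto\lambda_x$ sends $X^\fh$ onto $\cO_\C\cap\fh^*$. Its fiber over $\xi$ consists of the $x\in X^\fh$ with $\fb_x\subset\fq_\xi$, and is a coset of the Weyl group of $\fl$.

\subsection{Cycles in the Cotangent Bundle}

Write $T^*X=\{(x,\zeta)\mid\zeta\in\fb_x^\perp\}$, and let $\omega_0$ be minus the differential of its tautological one-form. Rossmann's twisted moment map with parameter $\eta\in\fc^*$ is $(x,\zeta)\mapsto\zeta+\eta_x$. It is injective over the regular elements of $\fg^*$, and it is a diffeomorphism onto an orbit if $\eta$ is regular. Define a closed embedding
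\[
\iota\colon\tC\to T^*X,\qquad\iota(\xi,x)=(x,\xi-\lambda_x).
\]

\begin{lemma}\label{lem:forms}
For $\mu\in\fc^*$ we have $\iota^*(\omega_0+\tau_{\lambda+\mu})=\omega+\tau_\mu$. Where $\xi+\mu_x$ is regular, this form is the pullback of the Kirillov--Kostant form under $(\xi,x)\mapsto\xi+\mu_x$. On each component of $\tC$, either $\xi+\mu_x$ is regular outside a proper real analytic subset, or $(\omega+\tau_\mu)^m=0$.
\end{lemma}

\begin{proof}
Fix $o\in X$ with Borel subgroup $B$, and put $A_\eta=\eta_o+\fb_o^\perp$. Under the map $U\times A_\eta\to T^*X$, $(u,\zeta)\mapsto(uo,u(\zeta-\eta_o))$, the form $\omega_0+\tau_\eta$ pulls back to $-d\langle\zeta,u^{-1}du\rangle$. Let $\zeta=b\zeta_0$ range over a single $B$-orbit in $A_\eta$. The pullback of the Kirillov--Kostant form of $G\zeta_0$ under $(u,b)\mapsto ub\zeta_0$ is
\[
-d\langle\zeta_0,(ub)^{-1}d(ub)\rangle=-d\langle\zeta,u^{-1}du\rangle-d\langle\zeta_0,b^{-1}db\rangle .
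\]
The last term vanishes because $\zeta_0|_{\fb_o}$ is a character. So the two forms agree over this $B$-orbit.

First take $\eta=\lambda$. If $(\xi,uo)\in\tC$, then $u^{-1}\xi\in\lambda_o+\fq_{\lambda_o}^\perp$, which is a single orbit of the unipotent radical of that parabolic. Hence $\iota^*(\omega_0+\tau_\lambda)=\omega$, which gives the first claim. The regular elements of $A_\eta$ form an open $B$-orbit, which gives the second. It follows that $\omega_0+\tau_\eta$ is holomorphic for the complex structure $T^*X\simeq G\times_BA_\eta$. Its $m$th power is a holomorphic form of top degree, so it pulls back to zero under any map into the proper subvariety of nonregular elements. This gives the third claim.
\end{proof}

Call a semialgebraic chain in $T^*X$ \emph{$\R$-bounded} if the component $\op{Re}\zeta\in\fg_\R^*$ is bounded on it. For such a $2m$-chain $\Lambda$, put
\[
\langle I_\eta(\Lambda),\phi\rangle=\int_\Lambda\hat\phi(\zeta+\eta_x)\,\frac{(\omega_0+\tau_\eta)^m}{(2\pi i)^m\,m!}.
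\]

\begin{fact}\label{fact:RSV}
The integral converges absolutely and is entire in $\eta$, and it vanishes if $\Lambda$ is the boundary of an $\R$-bounded chain \cite[Lemmas 3.16 and 3.19]{SV98}. If $\Lambda$ is a cycle supported in $\{\op{Re}\zeta=0\}$, then $I_\eta(\Lambda)$ is a $(G_\R)_e$-invariant eigendistribution with infinitesimal character $\eta$. On each chamber $E$ it equals
\[
\sum_{x\in X^\fh}c_E(x)\,\frac{e^{\eta_x(Z)}}{\det(Z|\fn_x)},
\]
with constants $c_E(x)$ independent of $\eta$ \cite[Theorem 1.4 and Remark 1.5]{Ro90}.
\end{fact}

Rossmann states the last part for regular $\eta$ and for components of the regular set. It extends to chambers by Fact~\ref{fact:HC}, and to all $\eta$ by holomorphy.

\subsection{Shrinking the Fibers}

We first record a form of Weyl's denominator formula. Let $\fh_\R$ be a Cartan subalgebra of $\fg_\R^s$ and $h=se^Z$ with $Z\in\fh_\R$. Let $\mathfrak r\supset\fh$ be a Levi subalgebra, and let $\fv$ be the sum of its positive root spaces for some positive system. A computation with one root at a time gives
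\begin{equation}\label{eq:denominator}
\det(1-h^{-1}|\fv)=e^{-\rho(\fv)(Z)}J_s^{\mathfrak r}(Z)\det(Z|\fv^s)\det(1-s^{-1}|\fv_s).
\end{equation}
Weyl's formula for the trivial representation says that the sum of $\det(1-h^{-1}|\fv)^{-1}$ over all positive systems is $1$. Hence, for $\xi\in\cO_\C\cap\fh^*$,
\begin{equation}\label{eq:weyl}
\sum_{x\in X^\fh,\ \lambda_x=\xi}\frac{e^{\varrho_x(Z)}}{d_s(x)\det(Z|\fn_x^s)}=\frac{J_s^{\fg(\xi)}(Z)}{\det(Z|\fn_\xi^s)}.
\end{equation}

For $\mu\in\fc^*$, let $F_\mu$ be the distribution obtained by replacing $\varrho$ by $\mu$ in the integrand of \eqref{eq:fourier}, keeping the orientation.

\begin{proposition}\label{prop:shrink}
Each $F_\mu$ is a $(G_\R)_e$-invariant eigendistribution. For each chamber $E\subset\fh_\R$ there are constants $c_E(\xi)$, $\xi\in\cO_\C\cap\fh^*$, such that on $E$, for all $\mu$,
\[
F_\mu(Z)=\sum_{x\in X^\fh}c_E(\lambda_x)\frac{e^{(\lambda+\mu)_x(Z)}}{\det(Z|\fn_x)},\qquad
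\cF[\cO](Z)=\sum_{\xi}c_E(\xi)\frac{e^{\xi(Z)}}{\det(Z|\fn_\xi)}.
\]
If $c_E(\xi)\ne0$, then $\op{Re}\xi\le0$ on $E$.
\end{proposition}

\begin{proof}
The cycle $\Lambda=\iota(\tC)$ is semialgebraic. It is $\R$-bounded, because $\op{Re}\xi=0$ and $X$ is compact. By Lemma~\ref{lem:forms}, $F_\mu=I_{\lambda+\mu}(\Lambda)$. Scale the fibers of $T^*X$ by $t\in(0,1]$. The cycles $t\Lambda$ form a semialgebraic chain in $[0,1]\times T^*X$. Its boundary at $t=0$ is a cycle $\Lambda_0$ supported in $\{\op{Re}\zeta=0\}$. Its projection to $T^*X$ is an $\R$-bounded chain with boundary $\Lambda-\Lambda_0$. So $F_\mu=I_{\lambda+\mu}(\Lambda_0)$, and Fact~\ref{fact:RSV} gives the first formula with constants $c_E(x)$ independent of $\mu$.

Next, let $\alpha$ be a simple root of $\fl$ and suppose that $\langle\mu,\alpha^\vee\rangle=0$. Then $\mu_x$ and $\tau_\mu$ descend along the $\mathbb P^1$-fibration $X\to X_\alpha$. The manifold $\tC$ is a union of fibers of $\cO\times X\to\cO\times X_\alpha$, so the integrand is pulled back from a manifold of dimension $2m-2$. Thus $F_\mu=0$. For generic such $\mu$, the exponents $(\lambda+\mu)_x$ coincide exactly for the pairs $x,x'\in X^\fh$ with the same image in $X_\alpha$. As $\det(Z|\fn_{x'})=-\det(Z|\fn_x)$, we get $c_E(x)=c_E(x')$. Hence $c_E(x)$ depends only on $\lambda_x$.

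Now take $\mu=t\varrho$. Let $2k=\dim\cO$ and $l=m-k$. Since $\omega^{k+1}=0$,
\[
\frac{(\omega+t\tau_\varrho)^m}{m!}=t^l\,\frac{\omega^k}{k!}\,\frac{\tau_\varrho^l}{l!}+O(t^{l+1}).
\]
Each coefficient of this polynomial in $t$ is a semialgebraic form of polynomial growth, and $\hat\phi$ decays rapidly on sets with bounded real part. So dominated convergence applies. Each fiber of $\tC\to\cO$ has volume $1$ for $\tau_\varrho^l/((2\pi i)^ll!)$, by Kirillov's formula for the trivial representation of a compact group. Therefore $t^{-l}F_{t\varrho}\to\cF[\cO]$ as $t\to0$. On the other hand, \eqref{eq:weyl} with $s=1$ gives
\[
t^{-l}F_{t\varrho}(Z)=\sum_\xi c_E(\xi)\,j_{\fg(\xi)}^{1/2}(tZ)\,\frac{e^{\xi(Z)}}{\det(Z|\fn_\xi)}.
\]
Letting $t\to0$ proves the second formula.

Finally, the pairing of $\cF[\cO](NZ)$ with $\phi$ is the integral of $\hat\phi(N\xi)$ over $\cO$. For $\phi$ supported in a fixed compact set, it is bounded by $C\|\phi\|_{C^r}$ uniformly in $N\geq1$. By invariance, the same kind of bound holds on the regular part of $E$. Lemma~\ref{lem:exponents} gives the last claim.
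\end{proof}

\subsection{Fixed Points}

Fix $s\in K_\R$. Let $G^s$ and $G_\R^s$ be the identity components of its centralizers in $G$ and $G_\R$. The set $\cO^s$ is a semialgebraic submanifold whose tangent spaces are those of the $G_\R^s$-orbits. So it is a finite union of closed coadjoint orbits $\cO'$ of $G^s_\R$. Put
\[
T_s=\sum_{\cO'\subset\cO^s}\kappa_s(\cO')\,\cF[\cO'].
\]
Let $\fh_\R$ be a Cartan subalgebra of $\fg_\R^s$. For rational functions $R_\xi$, $\xi\in\cO_\C\cap\fh^*$, define
\[
\Bigl(\sum_\xi R_\xi e^\xi\Bigr)^\sharp=\sum_\xi J_s^{\fg(\xi)}R_\xi e^\xi .
\]
This is well defined, because distinct exponentials are linearly independent over the rational functions. Neither $T_s$ nor the operation $\sharp$ involves $\fq$.

\begin{proposition}\label{prop:fixed}
The distribution $\cF[\cC^s]$ satisfies the hypotheses of Fact~\ref{fact:HC} on $\fg_\R^s$. For each chamber $E$ of $\fh_\R\subset\fg_\R^s$ there are constants $b_E(\xi)$ such that, on $E$,
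\[
T_s(Z)=\sum_{\xi\in\cO_\C\cap\fh^*}b_E(\xi)\frac{e^{\xi(Z)}}{\det(Z|\fn^s_\xi)},\qquad \cF[\cC^s]=T_s^\sharp .
\]
If $b_E(\xi)\neq0$, then $\op{Re}\xi\le0$ on $E$.
\end{proposition}

\begin{proof}
Each component $X'$ of $X^s$ is a $G^s$-orbit, and $\fb\mapsto\fb^s$ identifies it with the flag variety of $\fg^s$. This identification respects $\mu_x$ and $\tau_\mu$. Suppose that $\tC^s$ meets $\cO'\times X'$. Then the intersection is the manifold \eqref{eq:contour} for the orbit $\cO'$ of $G_\R^s$ and its polarization $\{\fq_\xi^s\}$. Indeed, for both manifolds the fiber over $\xi$ is the orbit of $G^s(\xi)$ through any of its points. The orientations agree, since $\varrho$ is strictly positive on the positive coroots of $\fg^s(\xi)$.

Apply Proposition~\ref{prop:shrink} to this intersection with $\mu=\varrho$. The constants $c'_E(\xi)$ that it provides are determined by $\cF[\cO']$, so they do not depend on $X'$. As $X'$ varies, $X'\cap X^\fh$ runs through all $x\in X^\fh$ with $\lambda_x\in G^s\cdot\cO'$. Therefore the part of $\cF[\cC^s]$ lying over $\cO'$ is
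\[
\kappa_s(\cO')\sum_{\xi\in(G^s\cdot\cO')\cap\fh^*}c'_E(\xi)\,e^{\xi(Z)}\sum_{\lambda_x=\xi}\frac{e^{\varrho_x(Z)}}{d_s(x)\det(Z|\fn_x^s)}.
\]
By \eqref{eq:weyl}, this is $\kappa_s(\cO')\cF[\cO']^\sharp$. Now sum over $\cO'$.
\end{proof}

\section{Passage to Elliptic Orbits}\label{sec:reduction}

By Proposition~\ref{prop:fixed}, the polarization has disappeared from the problem. What remains is the following statement.

\begin{theorem}\label{thm:sharp}
Let $(\cO,\Gamma)$ be a semisimple orbital parameter, let $s\in K_\R$, and let $E$ be a chamber of a Cartan subalgebra of $\fg_\R^s$. At the regular elements of $E\cap V_s$,
\[
J_s^\fg(Z)\,\Theta(\cO,\Gamma)(se^Z)=T_s^\sharp(Z).
\]
\end{theorem}

\begin{lemma}\label{lem:reduction}
If Theorem~\ref{thm:sharp} holds for elliptic orbits of all the groups considered here, then it holds in general.
\end{lemma}

\begin{proof}
The functional $\lambda_n$ is the differential of a unitary character of $M_\R$ that is trivial on $K_\R\cap M_\R$. Tensoring with this character multiplies both sides of the formula for $M_\R$ by $e^{\lambda_n(Z)}$. So the hypothesis, applied to $M_\R\lambda_c$, gives the theorem for $M_\R$, the orbit $M_\R\lambda$, and $\pi_M$.

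Put $\mathcal P=G_\R/P_\R$. For $p=kP_\R$ with $k\in K_\R$, let $\fm_p$, $\fn_p$, $\cO_p$, $\Theta_p$ be the conjugates by $k$ of $\fm$, $\fn_P$, $M_\R\lambda$, and the character of $\pi_M$. Let $Z\in E\cap V_s$ be regular and $h=se^Z$. The fixed points of $h$ on $\mathcal P$ are the $p$ with $\fh\subset\fm_p$. For such $p$, put
\[
D_p(Z)=|\det(Z|\fn_p^s)|\,\det(1-s|(\fn_p)_s).
\]
The second factor is positive. The definition of $J_s$ gives
\[
|\det(1-h|\fg/\fm_p)|^{1/2}=D_p(Z)\,J_s^\fg(Z)/J_s^{\fm_p}(Z).
\]
Hence the induced character formula \cite[Section X.3]{Kn86} reads
\begin{equation}\label{eq:indchar}
J_s^\fg(Z)\,\Theta(\cO,\Gamma)(h)=\sum_{p\in\mathcal P^h}\frac{J_s^{\fm_p}(Z)\,\Theta_p(h)}{D_p(Z)}.
\end{equation}

The orbit $\cO$ fibers over $\mathcal P$ with fibers $\cO_p+iT_p^*\mathcal P$. Thus $\cO^s$ fibers over $\mathcal P^s$ with fibers $\cO_p^s+iT_p^*(\mathcal P^s)$. The components of $\mathcal P^s$ are real flag manifolds of $G_\R^s$. The Liouville measure of $\cO^s$ is the product of the Liouville measures of $\cO^s_p$ and $T^*(\mathcal P^s)$; see \cite[pp.~377--379]{Ro84}. The weight $\kappa_s$ is constant in the cotangent directions. On $\cO_p^s$, it is the weight for $\fm_p$ divided by $\det(1-s|(\fn_p)_s)$, because $\fn_p$ lies in the radical of the Hermitian form.

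Integration over the cotangent fibers produces the delta function of the vector field defined by $Z$ on $\mathcal P^s$. The zeros of this vector field are the points $p\in\mathcal P^h$. They are simple, with Jacobian $|\det(Z|\fn_p^s)|$. Therefore
\begin{equation}\label{eq:indorbit}
T_s(Z)=\sum_{p\in\mathcal P^h}\frac{T_{s,p}(Z)}{D_p(Z)},
\end{equation}
where $T_{s,p}$ is the analogue of $T_s$ for $\cO_p$.

On $E$, each $D_p$ is a polynomial. Every exponent $\xi$ of $T_{s,p}$ lies in the complexification of $\cO_p$, so $\fg(\xi)=\fm_p(\xi)$. Thus $\sharp$ acts on $T_{s,p}$ in the same way for $\fg$ and for $\fm_p$. Applying $\sharp$ to \eqref{eq:indorbit} and comparing with \eqref{eq:indchar} proves the lemma.
\end{proof}

\section{Proof of the Character Formulas}\label{sec:proof}

We now prove Theorem~\ref{thm:sharp} for elliptic $\cO$. Then $M=G$. We take $\fq=\fq^0$, write $\fn=\fn_\lambda$, and put $\eta=\lambda+\varrho\in\fc^*$. Cartan subalgebras, chambers, and $\Pi$ refer to $\fg^s_\R$, and $h$ stands for $se^Z$.

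The functional $2\lambda$ is the differential of the character $\chi^2e^{-2\rho(\fn)}$ of $L_\R$. For a cocharacter $\gamma$ of a $\vartheta$-stable Cartan subgroup of $L$, it follows that $4\lambda(\gamma)=2\lambda(\gamma+\vartheta\gamma)$ is an integer. So $4\lambda$ defines an algebraic character $e^{4\lambda}$ of $L$, and it is unitary on $L_\R$. Consequently every $\xi\in\cO_\C\cap\fh^*$ is rational. It is therefore real on $\fa_\R$ and imaginary on $\ft_\R$, and
\begin{equation}\label{eq:imaginary}
\op{Re}\xi\le0\text{ on all of }\fh_\R\quad\Longleftrightarrow\quad\xi|_\fa=0.
\end{equation}

\subsection{Coherent Families}

For a weight $\nu$ of the universal Cartan subgroup $C$, let $\mathbb V_\nu$ be the virtual representation of $L$ given by Weyl's formula with highest weight $\nu$. Let $\Theta_\nu$ be the character of $\sum_j(-1)^{j+n_c}\mathcal I^j(\chi\otimes\mathbb V_\nu)$. It has infinitesimal character $\eta+\nu$ \cite[Corollary 5.25]{KV95}. For $N\ge0$, $\Theta_{4N\lambda}$ is the character of the representation attached to the orbit $(1+4N)\cO$ and the character $\chi e^{4N\lambda}$.

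The functors $\mathcal I^j$ commute with tensoring by a finite-dimensional representation $V$ of $G$. Filtering $V$ by $\fq_\lambda$-submodules and using Weyl's formula, we obtain
\begin{equation}\label{eq:coherent}
\op{tr}_V\cdot\,\Theta_\nu=\sum_\gamma\Theta_{\nu+\gamma},\qquad \Theta_{r_\alpha\nu-\alpha}=-\Theta_\nu .
\end{equation}
Here $\gamma$ runs over the weights of $V$ with multiplicity, $\alpha$ is a simple root of $\fl$, and $r_\alpha$ is its reflection.

\begin{lemma}\label{lem:coherent}
For each chamber $E\subset\fh_\R$ there are constants $a_E(\xi)$ such that, on $E\cap V_s$ and for all $N\geq 0$,
\[
J_s^\fg(Z)\,\Theta_{4N\lambda}(h)=\sum_{\xi\in\cO_\C\cap\fh^*}a_E(\xi)\,h^{4N\xi}\,\frac{J_s^{\fg(\xi)}(Z)\,e^{\xi(Z)}}{\det(Z|\fn_\xi^s)}.
\]
If $a_E(\xi)\ne0$, then $\op{Re}\xi\le0$ on $E$.
\end{lemma}

\begin{proof}
The first step is the usual argument for coherent families \cite{Sc77}. The function $\Psi_\nu(Z)=\Pi(Z)J_s^\fg(Z)\Theta_\nu(h)$ is analytic on $E\cap V_s$. Take $Z$ such that $h$ has trivial stabilizer in the Weyl group $W$ of $\fg$, and regard $\nu\mapsto\Psi_\nu(Z)$ as a linear form on $\C[C]$. By \eqref{eq:coherent}, it vanishes on the ideal generated by the $f-f(h)$ with $f\in\C[C]^W$. This is the ideal of a free $W$-orbit. Hence, locally,
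\[
\Psi_\nu(Z)=\sum_{x\in X^\fh}A_x(Z)\,h^{\nu_x}
\]
with analytic functions $A_x$ independent of $\nu$. Let $Q$ be a nondegenerate $W$-invariant quadratic form on $\fh^*$. Fact~\ref{fact:descent} gives
\[
\sum_xh^{\nu_x}\bigl(Q(\partial+\nu_x)-Q(\eta_x+\nu_x)\bigr)A_x=0 .
\]
Distinct characters of a lattice are linearly independent over the polynomials, so each summand vanishes for all $\nu$. The part that is linear in $\nu$ says that $A_x$ is a constant multiple of $e^{\eta_x}$. By analyticity and \eqref{eq:denominator}, there are constants $a'(x)$ such that on $E\cap V_s$
\[
\Theta_\nu(h)=\sum_{x\in X^\fh}a'(x)\,e^{(\lambda-\rho(\fn))_x(Z)}\,\frac{h^{\nu_x}}{\det(1-h^{-1}|\fn_x)}.
\]

Let $\alpha$ be a simple root of $\fl$, and let $x\neq x'$ in $X^\fh$ have the same image in $X_\alpha$. The last fraction changes sign when $(\nu,x)$ is replaced by $(r_\alpha\nu-\alpha,x')$, while $(\lambda-\rho(\fn))_x$ is unchanged. The second identity in \eqref{eq:coherent} therefore gives $a'(x)=a'(x')$. So $a'(x)$ depends only on $\xi=\lambda_x$. Now take $\nu=4N\lambda$ and use \eqref{eq:denominator} and \eqref{eq:weyl}. We obtain the stated formula with $a_E(\xi)=a'(x)/\det(1-s^{-1}|(\fn_\xi)_s)$.

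For large $N$, the orbit $(1+4N)\cO$ is in the good range, so $\Theta_{4N\lambda}$ is an irreducible unitary character. Every such character satisfies
\[
|\Theta(f)|\le C\|(1+\Omega_K)^rf\|_{L^1},
\]
where $\Omega_K$ is a nonnegative Casimir operator of $K_\R$, and $C$ and $r$ depend only on $G_\R$. This follows from Harish-Chandra's uniform bound on $K_\R$-multiplicities \cite[Chapters VIII and X]{Kn86}. The map $(g,Z)\mapsto gse^Zg^{-1}$ is a submersion for regular $Z\in\fh_\R\cap V_s$. So the functions $\Theta_{4N\lambda}(se^Z)$ satisfy the hypothesis of Lemma~\ref{lem:exponents} there. That lemma gives $\op{Re}\xi\le0$ on $E\cap V_s$ whenever $a_E(\xi)\neq0$. The same holds on $E$, since $E$ is a cone.
\end{proof}

Theorem~\ref{thm:sharp} is now the assertion that $a_E=b_E$ for every $E$.

\subsection{The Fundamental Cartan Subalgebra}

We use two fixed point formulas. The first is the localization formula of Berline and Vergne \cite{BV83}; see also \cite{DHV84}, \cite{DV90}, and, for general groups, \cite{Pa99}.

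\begin{fact}\label{fact:BV}
Let $\cO$ be an elliptic orbit with its admissible polarization. Let $\fh_\R=\ft_\R\oplus\fa_\R$ be a fundamental Cartan subalgebra of $\fg_\R$, and let $Z\in\ft_\R$ be regular. Then
\[
\cF[\cO](Z)=\sum_{\xi\in\cO\cap\fh^*}(-1)^{\dim(\fn_\xi\cap\fg^{-\vartheta})}\frac{e^{\xi(Z)}}{\det(Z|\fn_\xi)}.
\]
\end{fact}

The second is a well-known consequence of Blattner's formula.

\begin{lemma}\label{lem:blattner}
If $h\in K_\R$ is regular in $G$ and $N\geq0$, then
\[
\Theta_{4N\lambda}(h)=(-1)^{n_c}\sum_{\xi\in K_\R\lambda,\ h\xi=\xi}\frac{\chi_\xi(h)\,h^{4N\xi}}{\det(1-h|\fn_\xi)}.
\]
\end{lemma}

\begin{proof}
It suffices to treat $N=0$. At regular elements of $K_\R$, the character agrees with the $K_\R$-character \cite[Appendix]{DHV84}. By \cite[Theorem 5.64]{KV95}, the latter is $(-1)^{n_c}\sum_{r\geq0}\psi_r$. Here $\psi_r$ is the equivariant holomorphic Euler characteristic of the bundle on $K_\R\lambda$ with fiber $\chi\otimes S^r(\fn\cap\fg^{-\vartheta})$, the cotangent space at $\lambda$ being $\fn\cap\fk$.

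The element of $\fk$ dual to $\lambda$ has positive eigenvalues on $\fn$. Hence a $K_\R$-type occurs in $\psi_r$ only for $r$ bounded linearly in its highest weight, and with polynomially bounded multiplicity. So $\sum z^r\psi_r\to\sum\psi_r$ as distributions when $z\uparrow1$. The Atiyah--Bott formula gives
\[
\sum_rz^r\psi_r(h)=\sum_\xi\frac{\chi_\xi(h)}{\det(1-h|\fn_\xi\cap\fk)\det(1-zh|\fn_\xi\cap\fg^{-\vartheta})}.
\]
The right side converges locally uniformly on the regular set as $z\uparrow1$.
\end{proof}

\begin{lemma}\label{lem:fundamental}
If $\fh_\R$ is a fundamental Cartan subalgebra of $\fg_\R^s$, then $a_E=b_E$.
\end{lemma}

\begin{proof}
There are no real roots, so $E=\fh_\R$ and generic elements of $\ft_\R$ are regular. By \eqref{eq:imaginary}, both $a_E(\xi)$ and $b_E(\xi)$ vanish unless $\xi|_\fa=0$. The remaining $\xi$ have distinct restrictions to $\ft$, so we may compare coefficients on $\ft_\R$.

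For generic $Z\in\ft_\R\cap V_s$, the element $h=se^Z$ lies in $K_\R$ and is regular. Its fixed points in $K_\R\lambda$ form the set $\cO\cap\fh^*$. Indeed, the elements of this set are $\vartheta$-fixed by \eqref{eq:imaginary}, and $\cO^\vartheta=K_\R\lambda$. The numbers $h^{4\xi}$ are distinct, so Lemmas~\ref{lem:coherent} and \ref{lem:blattner}, for varying $N$, can be compared term by term. We find that $a_E(\xi)=0$ for $\xi\notin\cO$. For $\xi\in\cO$, we multiply the two terms by $\det(Z|\fn_\xi^s)$ and let $Z\to0$, obtaining
\[
a_E(\xi)=(-1)^{n_c+\dim\fn_\xi^s}\frac{\chi_\xi(s)}{\det(1-s|(\fn_\xi)_s)}.
\]

Now apply Fact~\ref{fact:BV} to the orbits $\cO'\subset\cO^s$. It gives $b_E(\xi)=0$ for $\xi\notin\cO$, and
\[
b_E(\xi)=(-1)^{\dim(\fn_\xi^s\cap\fg^{-\vartheta})}\kappa_s(\xi)\qquad(\xi\in\cO).
\]
The form $\xi([Y,\sigma Y])$ is negative definite on $\fn_\xi\cap\fk$ and positive definite on $\fn_\xi\cap\fg^{-\vartheta}$, and these subspaces are orthogonal. So $\op{ind}_s(\xi)=n_c-\dim(\fn_\xi^s\cap\fk)$. By \eqref{eq:weights}, the two coefficients agree.
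\end{proof}

\subsection{The Remaining Cartan Subalgebras}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Lemma~\ref{lem:reduction}, we may assume that $\cO$ is elliptic. Consider the effect of replacing $(\cO,\chi)$ by $((1+4N)\cO,\chi e^{4N\lambda})$, with exponents rescaled accordingly. By Lemma~\ref{lem:coherent}, $a_E(\xi)$ is multiplied by $s^{4N\xi}$. So is $b_E(\xi)$. Indeed, $\kappa_s$ is multiplied by this number, which is constant on $G^s$-orbits, and the constants of Proposition~\ref{prop:shrink} are unchanged under dilation of the orbit. We may therefore assume that $\eta=\lambda+\varrho$ is regular.

Let $\delta(Z)=J_s^\fg(Z)\Theta_0(se^Z)-\cF[\cC^s](Z)$ on $V_s$, and put $c_E=a_E-b_E$. Fact~\ref{fact:HC} applies to $\delta$. By \eqref{eq:weyl}, on $E\cap V_s$ we have
\[
\delta=\sum_{x\in X^\fh}\frac{c_E(\lambda_x)\,e^{\eta_x}}{d_s(x)\det(Z|\fn_x^s)},\qquad
\nabla\delta=\sum_{x\in X^\fh}w(x)\,c_E(\lambda_x)\,e^{\eta_x},
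\]
where $w(x)=d_s(x)^{-1}\prod_\beta\langle\eta_x,\beta^\vee\rangle$, the product being over the roots of $\fn_x^s$. The numbers $w(x)$ are nonzero and invariant under the Weyl group of $\fg^s$. The exponents $\eta_x$ are distinct.

Suppose that $\delta\ne0$. Among the Cartan subalgebras on which $\delta$ does not vanish, choose $\fh_\R$ with $\dim\ft_\R$ maximal. By Lemma~\ref{lem:fundamental}, it has real roots. Let $E$ be any chamber, and let $\alpha$ be a real root defining a wall of $E$. This wall lies in a Cartan subalgebra with larger compact part, obtained by a Cayley transform. Since $\nabla\delta$ is continuous, it vanishes on the wall. Two exponents $\eta_x$ and $\eta_{x'}$ have the same length, so they agree on $\ker\alpha$ only if $x'\in\{x,r_\alpha x\}$. Hence
\begin{equation}\label{eq:wall}
c_E(r_\alpha\xi)=-c_E(\xi)\qquad\text{for all }\xi\in\cO_\C\cap\fh^*.
\end{equation}

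The reflection $r_\alpha$ is realized in $G_\R^s$, so the invariance of $\delta$ gives $c_{r_\alpha E}(r_\alpha\xi)=c_E(\xi)$. Together with \eqref{eq:wall}, this yields $c_{r_\alpha E}=-c_E$. Thus the set of $\xi$ with $c_E(\xi)\neq0$ is the same for all chambers. Take $\xi$ in this set. By Proposition~\ref{prop:fixed} and Lemma~\ref{lem:coherent}, $\op{Re}\xi\le0$ on every chamber. So $\xi|_\fa=0$ by \eqref{eq:imaginary}. But $\alpha^\vee\in\fa$, so $r_\alpha\xi=\xi$, and \eqref{eq:wall} gives $c_E(\xi)=0$. This contradiction shows that $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:orbit}, and \ref{thm:global}]
Both sides of Theorem~\ref{thm:global} are locally integrable invariant functions on $V_s$. They agree at regular elements by Theorem~\ref{thm:sharp} and Proposition~\ref{prop:fixed}. This proves Theorem~\ref{thm:global}.

For $s=1$ we have $\kappa_1=d_1=1$, $T_1=\cF[\cO]$, and $J_1^\fg=j_\fg^{1/2}$. Thus Theorems~\ref{thm:main} and \ref{thm:orbit} hold on $V_1$. After multiplication by $\Pi$, both sides of each are analytic on every chamber of $\fg_\R$. Every chamber meets $V_1$, so the identities hold everywhere.
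\end{proof}

\section{Further Remarks}\label{sec:remarks}

\subsection{Limits of Contours}

For orbits of maximal dimension, a limit of orbits contains no regular element exactly when the corresponding limit of representations is zero \cite{Ro82}. Harris and Oshima \cite[Section 6.2]{HO20} suggested that, in general, a limit of their contours might degenerate exactly when the limit representation is zero. They did not define degeneracy. The natural meanings are that the contour contains no regular element, that it drops in dimension, or that its volume form vanishes.

In each of these cases $\pi(\cO,\Gamma)=0$. Indeed, Theorem~\ref{thm:main} and Lemma~\ref{lem:forms} give $\theta(\cO,\Gamma)=0$, and a nonzero representation has a nonzero character near the identity, as one sees from its $K_\R$-character. The converse fails for all three meanings, already on the boundary of the good range.

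\begin{proposition}\label{prop:example}
Let $G_\R=U(3,1)$. For an integer $n\geq1$, let $\cO$ be the elliptic orbit through $\lambda=(1,1,\frac12,\frac12-n)$ in the usual coordinates, and let $\fq$ be its admissible polarization. Then $\cO$ carries an orbital parameter $\Gamma$, and $\pi(\cO,\Gamma)=0$. For all but at most three values of $n$, there is a dense open subset of $\tC$ on which $\xi+\varrho_x$ is regular and $(\omega+\tau_\varrho)^6\neq0$.
\end{proposition}

Note that $\cC(\cO,\fq)$ is the limit, as $t\downarrow0$, of the contours of the orbits through $\lambda+t(1,1,0,0)$, all of which are in the good range.

\begin{proof}
Here $L_\R=U(2)\times U(1)\times U(1)$, and $\lambda+\rho(\fn)=(2,2,0,-1-n)$ is integral. We have $\lambda+\varrho=(\frac32,\frac12,\frac12,\frac12-n)$. Induce in stages through $K_\R=U(3)\times U(1)$. The first stage is zero in every degree by Bott's theorem, since $\lambda+\varrho$ is orthogonal to a compact root. So $\pi(\cO,\Gamma)=0$.

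Let $H$ and $H'$ be the standard Hermitian forms on $\C^4$ of signatures $(4,0)$ and $(3,1)$. Then $\tC$ is the connected manifold of complete flags $Y_1\subset Y_2\subset Y_3$ such that $H'$ is positive definite on $Y_3$. Let $\tau_j$ and $\omega_j$ be the Chern forms of $\det Y_j^*$ for $H$ and $H'$ respectively. In terms of fundamental weights, $\lambda=\frac12\varpi_2+n\varpi_3$ and $\varrho=\varpi_1-\frac12\varpi_2$ modulo the center. So, up to a nonzero constant factor,
\[
\omega+\tau_\varrho=\tau_1+\beta+n\omega_3,\qquad\beta=\tfrac12(\omega_2-\tau_2).
\]
The form $\omega_3$ is pulled back from a symplectic form on the three-dimensional complex ball of positive subspaces $Y_3$. Hence $(\omega+\tau_\varrho)^6$ is a polynomial in $n$ of degree at most three. Its leading coefficient is nonzero provided that $(\tau_1+\beta)^3$ is nonzero on the flag variety of some $Y_3$.

On that flag variety $\tau_1^3=\beta^3=0$. Integrate along the fibers $\mathbb P(Y_2)$ of its projection to $\mathbb P(Y_3^*)$. This sends $\tau_1$ to $1$. It sends $\tau_1^2$ to $\tau_2$, since both the image and $\tau_2$ are invariant under the unitary group of $H|_{Y_3}$ and have the same cohomology class. So it sends $(\tau_1+\beta)^3$ to
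\[
3\beta(\tau_2+\beta)=\tfrac34(\omega_2^2-\tau_2^2).
\]
This is a multiple of the difference of the Fubini--Study volume forms for $H'|_{Y_3}$ and $H|_{Y_3}$. It vanishes identically only if these two Hermitian forms are proportional. They are not proportional when $Y_3\neq\C^3\oplus0$, because $H-H'$ then has rank one on $Y_3$.

Thus $(\omega+\tau_\varrho)^6$ is not identically zero, except for at most three values of $n$. It is real analytic, so it is nonzero on a dense open set. The regularity claim follows from Lemma~\ref{lem:forms}.
\end{proof}

\subsection{Orbits That Are Not Closed}

Theorems~\ref{thm:main} and \ref{thm:global} leave no restriction on the closed orbit, the polarization, or the point of the group. We have not treated the two other problems raised in \cite[Section 6.2]{HO20}: decomposing the contour when the representation is reducible, and constructing contours over orbits that are not closed. Our method uses in an essential way that the exponents $\xi\in\cO_\C\cap\fh^*$ separate the terms of $\cF[\cO]$, and this fails for nilpotent orbits.

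\begin{thebibliography}{DHV84}

\bibitem[BV83]{BV83} N. Berline and M. Vergne, \emph{Fourier transforms of orbits of the coadjoint representation}, Representation Theory of Reductive Groups, Progr. Math. 40, Birkh\"auser, 1983, 53--67.

\bibitem[Bo87]{Bo87} A. Bouaziz, \emph{Sur les caract\`eres des groupes de Lie r\'eductifs non connexes}, J. Funct. Anal. 70 (1987), 1--79.

\bibitem[Boz02]{Boz02} M. Bo\v{z}i\v{c}evi\'c, \emph{A limit formula for elliptic orbital integrals}, Duke Math. J. 113 (2002), 331--353.

\bibitem[Du02]{Du02} J.-Y. Ducloux, \emph{M\'ethode des orbites et formules du caract\`ere pour les repr\'esentations temp\'er\'ees d'un groupe alg\'ebrique r\'eel r\'eductif non connexe}, J. Lie Theory 12 (2002), 137--190. English translation: arXiv:2601.20384.

\bibitem[DHV84]{DHV84} M. Duflo, G. Heckman, and M. Vergne, \emph{Projection d'orbites, formule de Kirillov et formule de Blattner}, M\'em. Soc. Math. France 15 (1984), 65--128.

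\bibitem[DV90]{DV90} M. Duflo and M. Vergne, \emph{Orbites coadjointes et cohomologie \'equivariante}, The Orbit Method in Representation Theory, Progr. Math. 82, Birkh\"auser, 1990, 11--60.

\bibitem[HC65a]{HC65a} Harish-Chandra, \emph{Invariant eigendistributions on a semisimple Lie algebra}, Publ. Math. IH\'ES 27 (1965), 5--54.

\bibitem[HC65b]{HC65b} Harish-Chandra, \emph{Invariant eigendistributions on a semisimple Lie group}, Trans. Amer. Math. Soc. 119 (1965), 457--508.

\bibitem[HC65c]{HC65c} Harish-Chandra, \emph{Discrete series for semisimple Lie groups I}, Acta Math. 113 (1965), 241--318.

\bibitem[HO20]{HO20} B. Harris and Y. Oshima, \emph{Irreducible characters and semisimple coadjoint orbits}, J. Lie Theory 30 (2020), 715--765. Numbering follows arXiv:1710.10190.

\bibitem[Kn86]{Kn86} A. W. Knapp, \emph{Representation Theory of Semisimple Groups}, Princeton University Press, 1986.

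\bibitem[KV95]{KV95} A. W. Knapp and D. A. Vogan, \emph{Cohomological Induction and Unitary Representations}, Princeton University Press, 1995.

\bibitem[Li03]{Li03} M. Libine, \emph{A localization argument for characters of reductive Lie groups}, J. Funct. Anal. 203 (2003), 197--236.

\bibitem[Pa99]{Pa99} P.-E. Paradan, \emph{The Fourier transform of semi-simple coadjoint orbits}, J. Funct. Anal. 163 (1999), 152--179.

\bibitem[Ro78]{Ro78} W. Rossmann, \emph{Kirillov's character formula for reductive Lie groups}, Invent. Math. 48 (1978), 207--220.

\bibitem[Ro82]{Ro82} W. Rossmann, \emph{Limit orbits in reductive Lie algebras}, Duke Math. J. 49 (1982), 215--229.

\bibitem[Ro84]{Ro84} W. Rossmann, \emph{Characters as contour integrals}, Lie Group Representations III, Lecture Notes in Math. 1077, Springer, 1984, 375--388.

\bibitem[Ro90]{Ro90} W. Rossmann, \emph{Nilpotent orbital integrals in a real semisimple Lie algebra and representations of Weyl groups}, Operator Algebras, Unitary Representations, Enveloping Algebras, and Invariant Theory, Progr. Math. 92, Birkh\"auser, 1990, 263--287.

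\bibitem[Sc77]{Sc77} W. Schmid, \emph{Two character identities for semisimple Lie groups}, Non-Commutative Harmonic Analysis, Lecture Notes in Math. 587, Springer, 1977, 196--225.

\bibitem[SV98]{SV98} W. Schmid and K. Vilonen, \emph{Two geometric character formulas for reductive Lie groups}, J. Amer. Math. Soc. 11 (1998), 799--867.

\bibitem[Ve94]{Ve94} M. Vergne, \emph{Geometric quantization and equivariant cohomology}, First European Congress of Mathematics, Vol. I, Progr. Math. 119, Birkh\"auser, 1994, 249--295.

\end{thebibliography}

\end{document}
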